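\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate}
\usepackage[unicode]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Expl}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bSu}{\mathbf{\Sigma}}
\newcommand{\Ma}{\mathbb{M}}
\newcommand{\Pu}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ka}{\Bbbk}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimv}{\underline{\dim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\sgn}{\operatorname{sgn}}
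\newcommand{\Lam}{\operatorname{Lam}}
\newcommand{\DecIrr}{\operatorname{DecIrr}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\intn}{\operatorname{int}}
\newcommand{\Sh}{\operatorname{Sh}}

\title[Laminations and $\tau$-regular components]{Laminations and $\tau$-regular components:\\ a proof by flips and Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bSu$ be a marked surface with non-empty boundary, possibly with punctures, and let $A(T)$ be the Jacobian algebra of a tagged triangulation $T$. Geiß, Labardini-Fragoso and Wilson proved that the laminations of $\bSu$ correspond to the generically $\tau$-regular components of $A(T)$, in such a way that dual shear coordinates become generic $g$-vectors and intersection numbers become generic $E$-invariants. We give a short proof of this theorem, which uses no classification of modules or homomorphisms, and not even the tameness of $A(T)$. For arcs, it rests on one linear equation that is satisfied both by dimension vectors and by intersection numbers. Closed curves are reached from arcs by Dehn twists.
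\end{abstract}

\maketitle

{\tiny\tableofcontents}

\section{Introduction}
Let $\bSu=(\Sigma,\Ma,\Pu)$ be a marked surface in the sense of Fomin--Shapiro--Thurston~\cite{FST08}, with $\partial\Sigma\neq\emptyset$. Here $\Ma$ is the set of marked points on the boundary and $\Pu$ is the set of punctures. We fix an algebraically closed field $\Ka$.

\subsection{Main result}
A tagged triangulation $T$ of $\bSu$ determines a quiver with potential $(Q(T),W(T))$, whose Jacobian algebra $A(T)$ is finite-dimensional~\cite{LF09,CLF12,LF16}. We write $\DecIrr^\tau(A(T))$ for the set of generically $\tau$-regular components of its varieties of decorated representations, and $\Lam(\bSu)$ for the set of laminations from~\cite{MSW13}. The purpose of this paper is to give a new proof of~\cite[Thm.~1.1]{GLW}.

\begin{Thm}[Geiß--Labardini-Fragoso--Wilson]\label{thm:main}
For every tagged triangulation $T$ there is exactly one isomorphism of tame partial KRS-monoids
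\[
\pi_T\colon(\Lam(\bSu),\Int,+)\longrightarrow(\DecIrr^\tau(A(T)),e_{A(T)},\oplus)
\]
such that, for all $L$, the generic $g$-vector of $\pi_T(L)$ is the vector $\Sh_T(L)$ of dual shear coordinates.
\end{Thm}

In the terminology of~\cite{GLW}, a \emph{partial monoid} is a set $X$ with a symmetric function $e\colon X\times X\to\NN$ and a sum $x\oplus y$ that is defined when $e(x,y)=0$. The sum is commutative and associative, has a neutral element, and makes $e$ additive in each variable. Such an $X$ is \emph{KRS} if every element is a sum of indecomposables in a unique way, and \emph{tame} if $e(x,x)=0$ for all $x$. An \emph{isomorphism} is a bijection which preserves $e$ and $\oplus$.

\subsection{Proof strategy}
Both sets in Theorem~\ref{thm:main} are parametrized by $\ZZ^T$, one by shear coordinates and the other by generic $g$-vectors. So there is only one candidate for $\pi_T$, and the task is to show that it turns $\Int$ into $e_{A(T)}$. We do this in three steps.

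First we treat tagged arcs. Let $B$ be the exchange matrix. The projective and the injective $g$-vector of a representation $M$ differ by $\dimv(M)B$. We show that the two shear vectors of an arc $\gamma$ differ by $\Int_T(\gamma)B$, where $\Int_T(\gamma)$ lists the intersection numbers of $\gamma$ with the arcs of $T$ (Lemma~\ref{lem:key}). Although $B$ may be singular, this forces $\dimv(M)=\Int_T(\gamma)$ for the representation attached to $\gamma$, because a flip changes only one entry of either vector. The formula for the $E$-invariant then follows from its invariance under mutation.

Next we show that $e_{A(T)}$ vanishes on the pair $(c,c)$ for a closed curve $c$. In a suitable triangulation this is a computation with one map between two indecomposable projectives.

Finally, a large multiple of $c$ lies, in shear coordinates, at bounded distance from an arc which has been twisted many times about $c$. Since $e_{A(T)}$ is subadditive, the formula for arcs passes to closed curves.

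\subsection{Relation to earlier work}
Surfaces without punctures were treated in~\cite{GLFS22} by means of gentle algebras. The proof in~\cite{GLW} starts from triangulations for which $A(T)$ is skewed-gentle. It relies on the classification of their indecomposable modules and on the description of homomorphisms in~\cite{Ge23}. It matches admissible words with curves up to orbifold homotopy, and then transports components along mutations with the help of~\cite{GLFS20}. None of this is needed here.

Our inputs are the general theory of $\tau$-regular components (Theorem~\ref{thm:comp}), the mutation of representations (Theorem~\ref{thm:DWZ}), the basic properties of shear coordinates (Theorem~\ref{thm:FT}), and the compatibility of $W(T)$ with flips. Our arguments do not depend on the characteristic. Some of the quoted papers are written over $\mathbb{C}$, and we use them over $\Ka$ as is done in~\cite{GLW}.

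The formula for tagged arcs is due to Qiu and Zhou~\cite{QZ17}, who used clannish algebras. Its counterpart for $f$-vectors is due to Yurikusa~\cite{Yu19}. We use neither result, and reprove the formula in Proposition~\ref{prp:arcs}. The relation between the two $g$-vectors is contained in~\cite{DWZ10}; Fujiwara and Gyoda~\cite{FuGy19} studied its analogue for $F$-matrices together with changes of the initial seed. The idea of approximating closed curves by twisted arcs in shear coordinates comes from Yurikusa's density theorem~\cite{Yu20}, and the language of presentations from Derksen and Fei~\cite{DF15}. What appears to be new is the induction based on Lemma~\ref{lem:key}, and its combination with subadditivity.

\section{Presentations, components and mutations}

\subsection{Presentations}
Let $A$ be a finite-dimensional algebra given by a quiver $Q$ with admissible relations. We compose paths from left to right and view representations as right modules. Thus the projective cover $P_i$ of the simple $S_i$ is spanned by the paths starting at $i$. We denote the standard basis of $\ZZ^{Q_0}$ by $(\be_i)$, treat vectors as rows, and put $[a]_+=\max(a,0)$.

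A \emph{presentation} is a map $f\colon P^1\to P^0$ between finitely generated projectives. Its \emph{class} is $[P^1]-[P^0]\in\ZZ^{Q_0}$, where $[P_i]=\be_i$. If $f'\colon P'^1\to P'^0$ is another presentation, with cokernel $N$, we set
\begin{align*}
E^+(f,f')&=\Hom(P^1,P'^0)\big/\bigl(f'\circ\Hom(P^1,P'^1)+\Hom(P^0,P'^0)\circ f\bigr)\\
&\cong\coker\bigl(\Hom(P^0,N)\to\Hom(P^1,N)\bigr),\\
E(f,f')&=\dim E^+(f,f')+\dim E^+(f',f).
\end{align*}
The function $E$ is upper semicontinuous and additive on direct sums. It vanishes if one of its arguments is an isomorphism.

A \emph{decorated representation} is a pair $\cM=(M,v)$ of a module and a vector $v\in\NN^{Q_0}$. Let $f_\cM$ be the direct sum of a minimal projective presentation of $M$ and the map $\bigoplus_iP_i^{v_i}\to0$. Up to isomorphism, the $f_\cM$ are precisely the presentations with image in the radical. The \emph{$g$-vector} $\bg(\cM)$ is the class of $f_\cM$, that is,
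\[
\bg(\cM)_k=\dim\Ext^1(M,S_k)+v_k-\dim\Hom(M,S_k).
\]
For $\cN=(N,v')$ we have
\begin{equation}\label{eq:E}
\begin{split}
\dim E^+(f_\cM,f_\cN)&=\dim\Hom(M,N)+\bg(\cM)\cdot\dimv(N)\\
&=\dim\Hom(N,\tau M)+v\cdot\dimv(N),
\end{split}
\end{equation}
see~\cite[Prop.~2.4]{AIR14}. Hence $E(\cM,\cN):=E(f_\cM,f_\cN)$ is the symmetrized $E$-invariant. The following observation is standard, compare~\cite[Sec.~2]{Pl13}.

\begin{Lem}\label{lem:sign}
If $E(\cM,\cN)=0$, then no $P_k$ is a summand of both the source of $f_\cM$ and the target of $f_\cN$.
\end{Lem}

\begin{proof}
A common summand gives a map whose image is not contained in the radical. Such a map is non-zero in $E^+(f_\cM,f_\cN)$.
\end{proof}

\subsection{Generically \texorpdfstring{$\tau$}{tau}-regular components}
An irreducible component $Z$ of a variety of decorated representations is \emph{generically $\tau$-regular} if the generic codimension of the orbits in $Z$ equals the generic value of $\frac12E(\cM,\cM)$. We write $e_A(Z,Z')$ for the minimum of $E$ on $Z\times Z'$. It is attained on a dense open subset~\cite{GLFS23}. For $g\in\ZZ^{Q_0}$ put
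\[
H_g=\Hom\Bigl(\bigoplus\nolimits_iP_i^{[g_i]_+},\ \bigoplus\nolimits_iP_i^{[-g_i]_+}\Bigr).
\]
Part (a) of the next theorem is due to Plamondon~\cite[Thm.~1.2]{Pl13}; see~\cite[Sec.~5]{CLS15} for the decorated version. Part (b) comes from~\cite[Thm.~1.2]{CBS02} and~\cite[Sec.~5]{CLS15}.

\begin{Thm}\label{thm:comp}
\begin{enumerate}[(a)]
\item The generic $g$-vector is a bijection $\DecIrr^\tau(A)\to\ZZ^{Q_0}$. Let $g\mapsto Z_g$ be its inverse. The decorated representations whose presentation lies, up to isomorphism, in a suitable dense open subset of $H_g$ form a dense subset of $Z_g$.
\item If $e_A(Z_g,Z_{g'})=0$, then the closure $Z_g\oplus Z_{g'}$ of the set of direct sums is $Z_{g+g'}$, and $e_A(Z_{g+g'},Z)=e_A(Z_g,Z)+e_A(Z_{g'},Z)$ for all $Z\in\DecIrr^\tau(A)$.
\end{enumerate}
\end{Thm}

We abbreviate $e(g,h):=e_A(Z_g,Z_h)$.

\begin{Lem}\label{lem:e}
\begin{enumerate}[(a)]
\item $e(g,h)$ is the minimum of $E(f,f')$ over all presentations $f,f'$ of classes $g,h$.
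\item If $E(\cM,\cM)=0=E(\cN,\cN)$, then $e(\bg(\cM),\bg(\cN))=E(\cM,\cN)$.
\item $e(g+g',h)\leq e(g,h)+e(g',h)$. In particular, for fixed $h$, the difference $e(g,h)-e(g',h)$ stays bounded as long as $g-g'$ does.
\item If $e(g,g)=0$, then $e(mg,h)=m\,e(g,h)$ for all $m\in\NN$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) By Theorem~\ref{thm:comp}(a), $e(g,h)$ is the minimum of $E$ on $H_g\times H_h$. Any other space of presentations of class $g$ arises from $H_g$ by adding a projective $P$ to both terms. A general element of it has an invertible component $P\to P$. It is therefore isomorphic to the direct sum of $\mathrm{id}_P$ and an element of $H_g$. Now use semicontinuity.

(b) By Lemma~\ref{lem:sign} we have $f_\cM\in H_{\bg(\cM)}$. The vanishing of $E^+(f_\cM,f_\cM)$ says that the orbit map of $\Aut(P^1)\times\Aut(P^0)$ at $f_\cM$ has surjective differential, so the orbit is dense. The same holds for $f_\cN$.

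(c) Apply (a) to $E(f\oplus f',f'')$ for general $f\in H_g$, $f'\in H_{g'}$ and $f''\in H_h$. It follows that $-e(g'-g,h)\leq e(g,h)-e(g',h)\leq e(g-g',h)$.

(d) By (c) we have $e(mg,g)=0$. Use Theorem~\ref{thm:comp}(b) and induction on $m$.
\end{proof}

\subsection{Mutations of quivers with potential}
Now let $A$ be the Jacobian algebra of a non-degenerate quiver with potential $(Q,W)$, still assumed to be finite-dimensional. Let $B=(b_{ij})$, where $b_{ij}$ is the number of arrows $i\to j$ minus the number of arrows $j\to i$. The dual $D\cM=(DM,v)$ is a decorated representation of the opposite quiver with potential, whose matrix is $-B$. We call $\bg^\vee(\cM):=\bg(D\cM)$ the \emph{injective $g$-vector}; it is the $g$-vector used in~\cite{DWZ10}.

\begin{Thm}[Derksen--Weyman--Zelevinsky]\label{thm:DWZ}
Let $\cM=(M,v)$ and $g=\bg(\cM)$.
\begin{enumerate}[(a)]
\item $\bg(\cM)-\bg^\vee(\cM)=\dimv(M)B$.
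\item The mutation $\mu_k$ of decorated representations commutes with $D$, preserves $E(\cM,\cN)$, and does not change $\dim M_j$ for $j\neq k$.
\item The vector $g'=\bg(\mu_k\cM)$ is given by $g'_k=-g_k$ and
\[
g'_j=g_j+[b_{jk}]_+\,g_k+b_{jk}\dim\Hom(M,S_k)\qquad(j\neq k).
\]
\end{enumerate}
\end{Thm}

For (a), the potential defines a linear map $\bigoplus_{k\to j}M_j\to\bigoplus_{j\to k}M_j$. The numbers $\bg(\cM)_k$ and $\bg^\vee(\cM)_k$ are obtained by adding $v_k-\dim M_k$ to the dimension of its cokernel and of its kernel, respectively~\cite[(1.13), Prop.~10.4, Rem.~10.8]{DWZ10}. For (b) see~\cite[Sec.~10]{DWZ08} and~\cite[Thm.~7.1, Prop.~7.3]{DWZ10}. Part (c) is~\cite[Lem.~5.2]{DWZ10} applied to $D\cM$.

Define $\phi^B_k\colon\ZZ^{Q_0}\to\ZZ^{Q_0}$ by
\[
\phi^B_k(g)_k=-g_k,\qquad \phi^B_k(g)_j=g_j+\sgn(g_k)[b_{jk}g_k]_+\quad(j\neq k).
\]

\begin{Lem}\label{lem:mut}
\begin{enumerate}[(a)]
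\item If $E(\cM,\cM)=0$, then
\[
\bg(\mu_k\cM)=\phi_k^B(\bg(\cM))\quad\text{and}\quad\bg^\vee(\mu_k\cM)=\phi_k^{-B}(\bg^\vee(\cM)).
\]
\item If $(\cM_s)$ is a family with $E(\cM_s,\cM_t)=0$ for $s\neq t$, then $\bg(\mu_k\cM_s)=\phi_k^B(\bg(\cM_s))$ for all $s$ with at most one exception.
\end{enumerate}
\end{Lem}

\begin{proof}
Unless $P_k$ is a summand of both terms of $f_\cM$, we have $\dim\Hom(M,S_k)=[-g_k]_+$, and Theorem~\ref{thm:DWZ}(c) reads $g'=\phi_k^B(g)$. So Lemma~\ref{lem:sign} gives (b) and the first formula in (a). By~\eqref{eq:E}, Theorem~\ref{thm:DWZ}(a) and the skew-symmetry of $B$, we have $E(D\cM,D\cM)=E(\cM,\cM)$. Hence the first formula also applies to $D\cM$, and this is the second formula.
\end{proof}

\section{Curves on punctured surfaces}

\subsection{Laminations and intersection numbers}
By a \emph{closed curve} we mean a simple closed curve which does not bound a disc with at most one puncture. A \emph{curve} is a tagged arc or a closed curve, up to isotopy. Let $\intn(\gamma,\delta)$ be the minimal number of crossings of two curves away from $\Ma\cup\Pu$. If one of the curves is closed, put $\Int(\gamma,\delta)=\intn(\gamma,\delta)$. For tagged arcs, the intersection number of~\cite{QZ17}, written as in~\cite{Yu24}, is
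\[
\Int(\gamma,\delta)=\intn(\gamma,\delta)+n(\gamma,\delta)-\chi(\gamma,\delta).
\]
Here $n(\gamma,\delta)$ counts the pairs formed by an end of $\gamma$ and an end of $\delta$ which lie at the same puncture and have different tags. The term $\chi(\gamma,\delta)$ is $1$ if $\gamma$ and $\delta$ have the same underlying arc and differ in exactly one tag, and is $0$ otherwise.

A \emph{lamination} is a finite formal sum of curves with pairwise intersection number zero. With $\Int$ extended bilinearly, $\Lam(\bSu)$ is a tame partial KRS-monoid by construction.

\begin{Rem}
In~\cite{GLW}, a closed curve which bounds a twice punctured disc is recorded as the arc between the two punctures, with decoration $(*,*)$ and weight $2$. With this dictionary, the function $\Int^*$ used there is our $\Int$.
\end{Rem}

\subsection{Tagged triangulations and shear coordinates}
Let $T$ be a tagged triangulation with matrix $B(T)$, and let $k\in T$. Changing all tags at a puncture, in $T$ and in all curves at once, does not affect $\Int$. By definition, it does not affect $B(T)$ or shear coordinates either. After such changes we may assume that $(T,k)$ is \emph{normalized}, in the following sense. The triangulation $T$ comes from an ideal triangulation, in which the loop around a folded side $r$ stands for the arc $r^{\bowtie}$ notched at the enclosed puncture, and $k$ is not a folded side.

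Realize the triangles as ideal hyperbolic triangles, glued to a complete metric, and represent curves by geodesics. In the universal cover, a lift of $k$ is a diagonal of an ideal quadrilateral $\Diamond$. For a side $x$ of $\Diamond$, put $\eps(x)=1$ if $k$ follows $x$ in the clockwise order in their common triangle, and $\eps(x)=-1$ otherwise. The signs alternate around $\Diamond$. The arrows of $Q(T)$ run clockwise in the triangles, and the definition of $B(T)$ in~\cite[Defs.~4.1, 9.6]{FST08} says that for $d\in\ZZ^T$
\begin{equation}\label{eq:B}
(dB(T))_k=\sum_x\eps(x)\,\hat d(x).
\end{equation}
Here $\hat d(x)=0$ if $x$ lies over a boundary segment, $\hat d(x)=d_r+d_{r^{\bowtie}}$ if $x$ lies over the loop around a folded side $r$, and $\hat d(x)=d_j$ if $x$ lies over any other arc $j$. If $k$ is itself the loop around $r$, then two sides lie over $r$ and their terms cancel.

\begin{Lem}\label{lem:col}
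Unless $\bSu$ is an unpunctured square or a once-punctured digon, $B(T)$ has no zero row.
\end{Lem}

\begin{proof}
Suppose that row $k$, and hence column $k$, is zero. By~\eqref{eq:B}, every side of $\Diamond$ which lies over an arc is glued in $\Sigma$ to a side of opposite sign, that is, to an adjacent side. So the two triangles at $k$ make up all of $\Sigma$. Since $\partial\Sigma\neq\emptyset$, at most one pair of sides is glued.
\end{proof}

For a tagged arc $\gamma$, define $\gamma^+$ by turning each plain end clockwise around its endpoint, and each notched end anticlockwise. At a puncture the end spirals forever, and at a point of $\Ma$ it stops on reaching the boundary. Define $\gamma^-$ by turning in the opposite directions. For a closed curve let $\gamma^\pm=\gamma$.

Each end of a lift of $\gamma^\pm$ eventually lies \emph{beyond} one side of $\Diamond$; we include here the case that it lies on a boundary side. Give the lift the \emph{weight} $\eps(x)$ if its ends lie beyond $x$ and beyond the side opposite to $x$, and the weight $0$ otherwise. Let $\sigma_k(\gamma^\pm)$ be the sum of the weights of all lifts, and put
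\[
\Sh_T(\gamma)_k=\sigma_k(\gamma^+),\qquad \Sh^\vee_T(\gamma)_k=-\sigma_k(\gamma^-).
\]
Then $\Sh_T^\vee(\gamma)$ is the vector of shear coordinates of the elementary laminate of $\gamma$ in~\cite{FT18}. The vector $\Sh_T(\gamma)$ is its analogue for the mirror image of $\bSu$, and consists of the \emph{dual shear coordinates} of~\cite{GLW}. We extend $\Sh_T$ linearly to laminations.

\begin{Thm}[Fomin--Thurston]\label{thm:FT}
\begin{enumerate}[(a)]
\item If $\gamma\in T$, then $\Sh_T(\gamma)=\Sh^\vee_T(\gamma)=\be_\gamma$.
\item If $T'$ is the flip of $T$ at $k$, then $\Sh_{T'}=\phi_k^{B(T)}\circ\Sh_T$ and $\Sh^\vee_{T'}=\phi_k^{-B(T)}\circ\Sh^\vee_T$ on curves.
\item The map $\Sh_T\colon\Lam(\bSu)\to\ZZ^T$ is bijective.
\end{enumerate}
\end{Thm}

These are~\cite[Prop.~17.3, Thms.~13.5, 13.6]{FT18}. For the formulation of (c) in terms of compatible tagged arcs and closed curves, see~\cite[Secs.~4, 5]{Re14}.

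\subsection{A linear equation for intersection numbers}
Put $\Int_T(\gamma)=(\Int(j,\gamma))_{j\in T}$. The next lemma is the geometric counterpart of Theorem~\ref{thm:DWZ}(a). For closed curves it would be the classical expression of a shear coordinate as half an alternating sum of intersection numbers.

\begin{Lem}\label{lem:key}
For every tagged arc $\gamma$ and every tagged triangulation $T$,
\[
\Sh_T(\gamma)-\Sh^\vee_T(\gamma)=\Int_T(\gamma)\,B(T).
\]
\end{Lem}

\begin{proof}
We compare the entries at $k$, with $(T,k)$ normalized. Put $d=\Int_T(\gamma)$. Let $\nu(q)$ be the number of notched ends of $\gamma$ at the marked point $q$. For a side $x$ of $\Diamond$, let $\chi(x)=1$ if $x$ is a lift of $\gamma$ and $\gamma$ has exactly one notched end, and let $\chi(x)=0$ otherwise. If $x$ has endpoints over $q$ and $q'$, then
\begin{equation}\label{eq:side}
\hat d(x)=\intn(x,\gamma)-\chi(x)+\nu(q)+\nu(q').
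\end{equation}
For a boundary segment all terms vanish, and for a plain arc of $T$ this is the definition of $\Int$. It remains to consider the loop around a folded side $r$ from $q=q'$ to a puncture $p$ (compare~\cite[Sec.~2.1]{Yu24}). Here $\chi(x)=0$. If $r$ underlies $\gamma$, then both sides of~\eqref{eq:side} equal $2\nu(q)$. Otherwise, as $\gamma$ is simple, each of its strands inside the loop either crosses $r$ once and the loop twice, or runs from the loop to $p$. So both sides equal $2\intn(r,\gamma)+2\nu(q)$ plus the number of ends of $\gamma$ at $p$.

Each vertex of $\Diamond$ lies on one side of each sign. Hence the terms $\nu$ cancel in~\eqref{eq:B}, and we have to prove that
\begin{equation}\label{eq:local}
\sigma_k(\gamma^+)+\sigma_k(\gamma^-)=\sum_x\eps(x)\bigl(\intn(x,\gamma)-\chi(x)\bigr).
\end{equation}
Both sides are sums over the lifts $\tilde\gamma$ of $\gamma$. On the left, $\tilde\gamma$ contributes the weights of $\tilde\gamma^+$ and $\tilde\gamma^-$. On the right, it contributes $\eps(x)$ for each side $x$ that it crosses, and $-\eps(x)\chi(x)$ if it coincides with $x$.

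If an end of $\tilde\gamma$ lies beyond a side, then so do its two turned versions. If it lies at a vertex of $\Diamond$, then its two turned versions lie beyond the two sides at this vertex, one beyond each. There are four cases.
\begin{enumerate}[(i)]
\item \emph{The ends of $\tilde\gamma$ lie beyond sides $x$ and $y$.} Both contributions are $2\eps(x)$ if $x$ and $y$ are opposite, and $0$ otherwise.
\item \emph{One end is a vertex and the other lies beyond a side $x$.} If the vertex is on $x$, both contributions are $0$. If not, then $\tilde\gamma$ crosses only $x$, and exactly one side at the vertex is opposite to $x$. Both contributions are $\eps(x)$.
\item \emph{$\tilde\gamma$ is a diagonal.} The four turned ends lie beyond the four sides. So the two weights are $0$ and $0$, or $1$ and $-1$. Both contributions are $0$.
\item \emph{$\tilde\gamma$ is a side $x$.} If the two tags of $\gamma$ agree, each of $\tilde\gamma^\pm$ has one end beyond $x$ and one beyond a neighbour of $x$. Both contributions are $0$. If the tags differ, one of $\tilde\gamma^\pm$ has both ends beyond $x$, and the other has its ends beyond the two neighbours of $x$. Both contributions are $-\eps(x)$.
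\end{enumerate}
This proves~\eqref{eq:local}.
\end{proof}

\begin{Expl}
Let $T$ consist of the three plain radii of a once-punctured triangle, so that $Q(T)$ is the cycle $1\to2\to3\to1$. Let $\gamma$ be the notched version of the radius~$1$. Then $\Sh_T(\gamma)=-\be_2$ and $\Sh^\vee_T(\gamma)=-\be_3$, while $\Int_T(\gamma)=\be_2+\be_3$ and $(\be_2+\be_3)B(T)=\be_3-\be_2$. Only case (iv) contributes.
\end{Expl}

\subsection{Dehn twists}
The following estimates are well known, see~\cite{Yu20} for the first one and~\cite[Prop.~3.4]{FM12} for the second one in the case of closed curves. We include the argument.

\begin{Lem}\label{lem:twist}
Let $\theta$ be the Dehn twist about a closed curve $c$, let $\alpha$ be a tagged arc, and let $\delta$ be any curve. Then, for $m\to\infty$,
\begin{align*}
\Sh_T(\theta^m\alpha)&=m\intn(\alpha,c)\,\Sh_T(c)+O(1),\\
\Int(\theta^m\alpha,\delta)&=m\intn(\alpha,c)\,\Int(c,\delta)+O(1).
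\end{align*}
\end{Lem}

\begin{proof}
Fix an ideal triangulation. The crossings of a geodesic with its arcs form a reduced edge path in the dual graph, which we call its \emph{word}. A lift of $\theta^{\pm m}\delta$ is obtained by following a lift of $\delta$ and making a detour of $m$ periods along each lift of $c$ that it crosses. Consecutive detours use distinct lifts of $c$. Two distinct lifts of $c$ have only finitely many triangles in common, and a lift of $c$ meets only finitely many triangles at any ideal vertex. So, when we reduce the resulting path, the number of letters that cancel at either end of a detour is bounded independently of $m$. Thus, up to a bounded number of letters, the word of $\theta^{\pm m}\delta$ consists of $\intn(\delta,c)$ blocks, each of which runs $m$ times through the word of $c$ in one of the two directions.

Up to a bounded contribution from the ends, $\Sh_T(-)_k$ is a signed count of the occurrences of $k$ in the word, where the sign depends only on the adjacent letters. Taking $\delta=\alpha$, we get the first estimate.

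For the second one, note that $\Int-\intn$ is bounded and that $\intn(\theta^m\alpha,\delta)=\intn(\alpha,\theta^{-m}\delta)$. Choose an ideal triangulation which contains the arc underlying $\alpha$, and count the occurrences of this arc in the word of $\theta^{-m}\delta$.
\end{proof}

\section{Intersection numbers as \texorpdfstring{$E$}{E}-invariants}
If $T'$ is the flip of $T$ at $k$, then $\mu_k(Q(T),W(T))$ is right equivalent to $(Q(T'),W(T'))$ by~\cite[Thm.~8.1]{LF16}. Thus $\mu_k$ takes decorated representations of $A(T)$ to those of $A(T')$. Since $\partial\Sigma\neq\emptyset$, any two tagged triangulations are connected by flips~\cite[Prop.~7.10]{FST08}. For curves $\gamma$ and $\delta$ we write
\[
e_T(\gamma,\delta):=e(\Sh_T(\gamma),\Sh_T(\delta)),
\]
computed for the algebra $A(T)$.

\subsection{Tagged arcs}
\begin{Prop}\label{prp:arcs}
For all tagged arcs $\gamma,\delta$ and all $T$ we have $e_T(\gamma,\delta)=\Int(\gamma,\delta)$.
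\end{Prop}

\begin{proof}
Say that a decorated representation $\cM=(M,v)$ of $A(T)$ \emph{represents} $\gamma$ if
\[
E(\cM,\cM)=0,\quad \bg(\cM)=\Sh_T(\gamma),\quad\bg^\vee(\cM)=\Sh^\vee_T(\gamma),\quad\dimv(M)=\Int_T(\gamma).
\]
If $\gamma\in T$, then by Theorem~\ref{thm:FT}(a) the negative simple $(0,\be_\gamma)$ represents $\gamma$, and nothing else does.

We claim that if $\cM$ represents $\gamma$, then so does $\mu_k\cM=(M',v')$ for the triangulation $T'$ in which $k$ is flipped to $k'$. The first three conditions follow from Theorem~\ref{thm:DWZ}(b), Lemma~\ref{lem:mut}(a) and Theorem~\ref{thm:FT}(b). Therefore Theorem~\ref{thm:DWZ}(a) and Lemma~\ref{lem:key} give
\[
\bigl(\dimv(M')-\Int_{T'}(\gamma)\bigr)B(T')=0.
\]
The vector in brackets vanishes outside $k'$, since neither term has changed there. If row $k'$ of $B(T')$ is non-zero, the vector must vanish at $k'$ as well.

By Lemma~\ref{lem:col}, this leaves the square and the once-punctured digon. There $Q(T)$ has no arrows, and every tagged arc outside $T$ is the flip $j'$ of some $j\in T$. We have $\Int_T(j')=\be_j$, and $j'$ is represented by $(S_j,0)$. The mutation $\mu_k$ interchanges $(0,\be_k)$ and $(S_k,0)$, and fixes $(0,\be_j)$ and $(S_j,0)$ for $j\neq k$. So the claim holds in these cases too.

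By the claim, $\gamma$ and $\delta$ are represented by some $\cM$ and $\cN$ for the given $T$. Lemma~\ref{lem:e}(b) gives $e_T(\gamma,\delta)=E(\cM,\cN)$. Mutate both representations along a sequence of flips leading to a triangulation which contains $\delta$. This does not change $E(\cM,\cN)$. It turns $\cN$ into $(0,\be_\delta)$, and $\cM$ into some $(M'',v'')$ which represents $\gamma$. By~\eqref{eq:E}, the $E$-invariant of these two is $\dim M''_\delta=\Int(\delta,\gamma)$.
\end{proof}

\subsection{Closed curves}
The next proposition can also be deduced from the tameness of $A(T)$, see~\cite{GLFS16}, \cite[Thm.~3.2]{GLFS22} and~\cite[Cor.~1.7]{GLFS23}. A direct proof is short, and avoids the classification on which tameness rests.

\begin{Prop}\label{prp:closed}
For every closed curve $c$ and all $T$ we have $e_T(c,c)=0$.
\end{Prop}

\begin{proof}
It suffices to find, for \emph{one} triangulation $T$, an infinite family $(\cM_s)$ with $\bg(\cM_s)=\Sh_T(c)$ and $E(\cM_s,\cM_t)=0$ for $s\neq t$. Indeed, by Theorem~\ref{thm:DWZ}(b), Lemma~\ref{lem:mut}(b) and Theorem~\ref{thm:FT}(b), such a family yields one for any flip of $T$, after at most one member has been discarded. So there is such a family for every triangulation, and Lemma~\ref{lem:e}(a) applies.

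In each of the two cases below we choose an ideal triangulation $T$ in which $c$ follows a path $w$ of $Q(T)$ from $i$ to $j$, and then returns against an arrow $a\colon i\to j$. Only the two crossings next to $a$ have non-zero weight, so $\Sh_T(c)=\be_j-\be_i$. For $s\in\Ka$ let
\[
f_s\colon P_j\to P_i
\]
be left multiplication by $a-sw$. This is the presentation of a decorated representation with $g$-vector $\Sh_T(c)$. Let $M_s=\coker f_s$, with its generator $x$. The space $E^+(f_s,f_t)$ is the cokernel of right multiplication
\begin{equation}\label{eq:mult}
(M_t)_i\longrightarrow(M_t)_j,\qquad \xi\mapsto\xi(a-sw).
\end{equation}
It remains to show that this map is onto whenever $s\neq t$ and $t$ avoids a finite set. In $M_t$ we have $xa=t\,xw$, and hence $x(a-sw)=(t-s)xw$. So the image contains $xw$.

\smallskip\noindent\textbf{Case 1.} \emph{Every component of $\Sigma\setminus c$ meets $\Ma\cup\Pu$.}
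On each side of $c$, push a copy of $c$ onto a marked point. We obtain loops $\ell$ and $\ell'$, each an arc or a boundary segment, which cut out an annulus with core $c$. They are distinct, because $\partial\Sigma\neq\emptyset$. Divide the annulus into two triangles by arcs $i$ and $j$, and complete to an ideal triangulation $T$. With suitable names there are two arrows $a,w\colon i\to j$. The remaining arrows at $i$ and $j$ come in pairs $z\colon j\to k$, $y\colon k\to i$. There is exactly one pair for each arc $k$ which is $\ell$, $\ell'$, or a folded side enclosed by one of them.

Mutation at $k$ creates an arrow $j\to i$ from the path $zy$. Since the mutated quiver with potential has no $2$-cycles, $W(T)$ contains terms $(\kappa a+\kappa'w)zy$ with $(\kappa,\kappa')\neq(0,0)$. The relation $\partial_yW(T)=0$ now gives
\[
(\kappa t+\kappa')\,xwz\in\rad^3M_t.
\]
The elements $xwz$ generate $\rad^2M_t$. So, for all but finitely many $t$, we have $\rad^2M_t=\rad^3M_t$, and hence $\rad^2M_t=0$. Then $(M_t)_j$ is spanned by $xw$, and~\eqref{eq:mult} is onto.

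\smallskip\noindent\textbf{Case 2.} \emph{Some component of $\Sigma\setminus c$ does not meet $\Ma\cup\Pu$.}
The other component contains $\partial\Sigma$. Push a copy of $c$ onto a point $q\in\Ma$. The resulting loop $\ell$ cuts off a surface $R\supset c$ of positive genus whose only marked point is $q$. Triangulate $R$, and complete to an ideal triangulation $T$. No triangle of $R$ has a puncture as a vertex or is adjacent to a self-folded triangle. By the definition of $W(T)$, an arrow of such a triangle therefore occurs only in the $3$-cycle of that triangle, if there is one. Consequently,
\begin{equation}\label{eq:zero}
\text{the product of two arrows of the same triangle of $R$ is zero in $A(T)$.}
\end{equation}

Let $i$ and $j$ be the other two sides of the triangle of $R$ on $\ell$, with arrow $a\colon i\to j$. If $\ell$ is an arc, this triangle has further arrows $\ell\to i$ and $z\colon j\to\ell$. Going around $q$ inside $R$, we pass once through every corner of every triangle of $R$. Omitting the first and the last corner, which are at $\ell$, we get a path $w$ from $i$ to $j$. It visits each arc inside $R$ exactly twice, and consecutive arrows belong to different triangles. The curve $c$ follows $w$ and returns against $a$.

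The arrow $a$ occurs in $w$, but neither first nor last, since consecutive corners lie in different triangles. So $w=uau'$ with non-trivial cycles $u$ at $i$ and $u'$ at $j$. The last and the first arrow of $u$ both belong to the triangle at $i$ which does not contain $a$. Thus $uw=0$ by~\eqref{eq:zero}.

Let $t\neq0$. The span of the elements $xw'$, with $w'$ an initial subpath of $w$, is closed under multiplication by arrows. This follows from~\eqref{eq:zero}, together with $xa=t\,xw$ and $t\,xwz=xaz=0$. So this span is $M_t$. In particular, $(M_t)_j$ is spanned by $xua$ and $xw$. As $xu(a-sw)=xua$, the map~\eqref{eq:mult} is onto.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix $T$. We first show that
\begin{equation}\label{eq:all}
e_T(\gamma,\delta)=\Int(\gamma,\delta)\qquad\text{for all curves }\gamma,\delta.
\end{equation}
Let $c$ be a closed curve with Dehn twist $\theta$. Choose a tagged arc $\alpha$ with $r:=\intn(\alpha,c)>0$; every triangulation contains one. Suppose that $\delta$ is a curve such that~\eqref{eq:all} holds whenever $\gamma$ is a tagged arc. Then, for $m\to\infty$,
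\begin{align*}
mr\,e_T(c,\delta)&=e\bigl(mr\Sh_T(c),\Sh_T(\delta)\bigr)&&\text{by Proposition~\ref{prp:closed} and Lemma~\ref{lem:e}(d),}\\
&=e_T(\theta^m\alpha,\delta)+O(1)&&\text{by Lemmas~\ref{lem:twist} and~\ref{lem:e}(c),}\\
&=\Int(\theta^m\alpha,\delta)+O(1)&&\text{by the assumption on $\delta$,}\\
&=mr\Int(c,\delta)+O(1)&&\text{by Lemma~\ref{lem:twist}.}
\end{align*}
Hence $e_T(c,\delta)=\Int(c,\delta)$. By Proposition~\ref{prp:arcs}, the assumption holds if $\delta$ is a tagged arc. This proves~\eqref{eq:all} for one closed curve and one arc. By symmetry, the assumption then holds for closed $\delta$ too, and~\eqref{eq:all} follows in general.

Now put $\pi_T(L):=Z_{\Sh_T(L)}$. By Theorems~\ref{thm:comp}(a) and~\ref{thm:FT}(c) this is a bijection, and it is the only map which takes dual shear coordinates to generic $g$-vectors.

Let $L=\gamma_1+\dots+\gamma_l$ be a lamination, where repetitions are allowed. By~\eqref{eq:all} we have $e_T(\gamma_i,\gamma_j)=0$ for all $i,j$. Theorem~\ref{thm:comp}(b) and induction on $l$ give
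\[
e(\Sh_T(L),h)=\sum\nolimits_ie(\Sh_T(\gamma_i),h)\qquad\text{for all }h\in\ZZ^T.
\]
Applying this in both variables and using~\eqref{eq:all}, we obtain
\[
e_{A(T)}(\pi_T(L),\pi_T(L'))=\Int(L,L')\qquad\text{for all }L,L'\in\Lam(\bSu).
\]
If this number is zero, then $\pi_T(L+L')=\pi_T(L)\oplus\pi_T(L')$, again by Theorem~\ref{thm:comp}(b). Thus $\pi_T$ is an isomorphism of partial monoids. Since $\Lam(\bSu)$ is tame and KRS, so is $\DecIrr^\tau(A(T))$.\qed

\end{document}
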